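\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\M}{M}
\newcommand{\Rees}{\mathcal{M}}
\newcommand{\GR}{\mathrel{\mathcal{R}}}
\newcommand{\GL}{\mathrel{\mathcal{L}}}

\begin{document}

\title{Graded Semisimple Rings for Arbitrary Gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Wedderburn--Artin Theorem for rings with an arbitrary grading. The product of degrees need not be everywhere defined, associative or cancellative, and the rings need not have local units. A ring is left and right graded semisimple if and only if it is a direct sum of graded Rees matrix rings over group graded division rings, and we determine all graded isomorphisms between such rings. This extends the theorem of Cristiano, Marques de Souza and S\'anchez on object unital groupoid graded rings. We show that right graded semisimplicity implies the left one whenever the ring has local units, homogeneous or not. For rings whose right annihilator has no nonzero homogeneous element, the implication holds over a given set of degrees precisely when every right simple subsemigroup of that set has an idempotent. We also characterize the semigroups for which, in the unital case, ordinary graded matrix rings suffice. As an application, we answer a question of Zusmanovich: all gradings on the algebra of $n\times n$ matrices are semigroup gradings if and only if $n\leq 2$.
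\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Wedderburn--Artin Theorem describes semisimple rings by means of matrices over division rings and shows, as a by-product, that semisimplicity is left-right symmetric. Its version for group graded rings is well known \cite[Theorem~2.10.10]{NVO}, and group graded primitive rings with minimal graded one-sided ideals were described in \cite{BBK}. Cristiano, Marques de Souza and S\'anchez \cite[Subsection~5.4]{CMS} proved the theorem for groupoid graded rings that are object unital, that is, that have a homogeneous local identity at each object. Such a ring is right graded semisimple exactly when it is a direct sum of graded matrix rings over group graded division rings. In \cite[Section~6]{CMS}, they also treat graded simple rings with a descending chain condition, without assuming local identities. The groupoid graded theory was developed further in \cite{CMS2} and \cite{AdR}.

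Less is known when degrees cannot be inverted. Halberstadt \cite{Hal} developed an artinian theory under a cancellation hypothesis on the degrees. Without cancellation, Gordienko \cite{Gor} showed that graded analogues of the Wedderburn theorems can fail for semigroups with two elements. Gordienko, Janssens and Jespers \cite{GJJ} classified the finite dimensional graded simple algebras over finite semigroups with trivial maximal subgroups, and pointed to the general classification as an open problem.

The purpose of this work is to remove both hypotheses of the theorem of \cite{CMS}. Our set of degrees $S$ is any set with a partially defined product, and our rings are arbitrary associative rings. The main result, Theorem~\ref{thm:main}, says that an $S$-graded ring is left and right graded semisimple if and only if it is a direct sum of graded Rees matrix rings. These consist of finitely supported rectangular matrices over a group graded division ring, multiplied by the rule $A\circ B=APB$ for a fixed sandwich matrix $P$. Theorem~\ref{thm:iso} says to what extent this description is unique.

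The one-sided problem is more delicate, because symmetry can fail. We decompose every right graded semisimple ring in Theorem~\ref{thm:onesided} and find exactly two obstructions. One is an annihilator ideal that already occurs for ungraded rings. The other consists of graded simple summands without nonzero idempotents. Neither appears if the ring has an identity or local units, even nonhomogeneous ones, and the second does not appear in finitely generated rings or in PI rings (Corollary~\ref{cor:symmetry}). The second obstruction occurs over $S$ precisely when $S$ contains a right simple subsemigroup without idempotents (Theorem~\ref{thm:sharp}). We do not classify the summands of this exceptional kind; that would include a classification of all such semigroups.

The usual proofs rely on shifts of modules and on graded endomorphism rings. They do not carry over, since here the annihilator of a homogeneous element need not be graded. Instead, we let a semigroup of degrees act on the support of a minimal graded right ideal, and show that one fixed point of this action produces a homogeneous idempotent. The models for this come from Semigroup Theory: the Rees Theorem, Clifford's work on minimal one-sided ideals \cite{Cli}, and the Baer--Levi semigroup, see \cite[Chapters~3 and~8]{CP}. Ungraded rings with a sandwich product go back to Munn \cite{Munn}, see also \cite{AM}. Our coordinates are those of the dual pair attached to an idempotent, as used for group gradings in \cite{BBK}.

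\medskip

Section~\ref{sec:prelim} contains the definitions and conventions.

In Section~\ref{sec:rees}, we construct graded Rees matrix rings and recognize them as the graded simple rings that have a minimal homogeneous idempotent.

Section~\ref{sec:structure} starts with the fixed point argument. It continues with the structure of graded simple and graded semisimple rings, and closes with uniqueness.

In Section~\ref{sec:applications}, we determine when the sandwich matrix can be removed. In particular, we recover the theorem of \cite{CMS} and show that it holds unchanged for every small category. Finally, we apply the structure theory to full matrix algebras and answer \cite[Question~3]{Zus}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial magmas}
A \emph{partial magma} is a set $S$ with a partially defined binary operation. A \emph{subsemigroup} (resp.\ \emph{subgroup}) of $S$ is a nonempty subset $T$ such that all products of two elements of $T$ are defined, lie in $T$, and make $T$ a semigroup (resp.\ group). We call $S$ \emph{associative} if $S\cup\{0\}$ is a semigroup when $0$ is a new absorbing element and undefined products are set equal to $0$. Semigroups and the sets of morphisms of small categories are associative partial magmas.

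A semigroup $T$ is \emph{right simple} if $tT=T$ for all $t\in T$. The following classical example is due to Baer and Levi, see \cite[Chapter~8]{CP}.

\begin{example}\label{ex:BL}
Let $T$ be the semigroup of injective maps $\mathbb N\to\mathbb N$ whose image has infinite complement, with maps written on the right. It has no idempotent, because the only injective idempotent map is the identity. Given $s,t\in T$, put $(ns)u=nt$ for $n\in\mathbb N$, and let $u$ map $\mathbb N\setminus\mathbb Ns$ injectively into $\mathbb N\setminus\mathbb Nt$, missing infinitely many points of the latter set. Then $u\in T$ and $su=t$. So $T$ is right simple.\qed
\end{example}

\subsection{Graded rings and modules}
Let $S$ be a partial magma. An \emph{$S$-graded ring} is a ring with an additive decomposition $R=\bigoplus_{s\in S}R_s$ such that $R_sR_t\subseteq R_{st}$, where $R_{st}=0$ if $st$ is undefined. Every decomposition of a ring in which the product of any two summands lies in a summand is of this form. Graded right modules $M=\bigoplus_{s\in S}M_s$ are defined by $M_sR_t\subseteq M_{st}$. A \emph{gr-isomorphism} is an isomorphism that preserves degrees, and we denote it by $\cong_{gr}$.

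An additive subgroup $U$ is \emph{graded} if it is generated by homogeneous elements or, equivalently, if it contains the components of its elements. Sums, intersections and products of graded subgroups are graded. We write $\h(U)$ for the set of \emph{nonzero} homogeneous elements of $U$, and $\supp U$ for the set of their degrees. If $a,b\in\h(R)$ and $ab\neq0$, then $\deg(ab)=\deg a\deg b$. Consequently, the degrees of $a,b,c\in\h(R)$ associate whenever $abc\ne0$.

A graded right module $M$ is \emph{gr-simple} if $MR\neq0$ and it has no graded submodules besides $0$ and $M$. A sum of gr-simple submodules is \emph{gr-semisimple}. The ring $R$ is \emph{right gr-semisimple} if $R_R$ is gr-semisimple, and it is \emph{gr-semisimple} if it is both right and left gr-semisimple. It is \emph{gr-simple} if $R^2\neq0$ and it has no graded ideals besides $0$ and $R$. For object unital groupoid graded rings, these notions agree with those of \cite{CMS}.

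\begin{lemma}\label{lem:complement}
Let $U$ be a graded submodule of a gr-semisimple right $R$-module $M$. Then $U$ has a graded complement and is a direct sum of gr-simple submodules. In particular, $UR=U$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, there is a maximal family of gr-simple submodules $M_i$ such that the sum $U+\sum_iM_i$ is direct. This sum is graded and meets every gr-simple submodule nontrivially, so it equals $M$. Hence $U'=\bigoplus_iM_i$ is a complement of $U$. In the same way, $U'$ has a complement $U''$ that is a direct sum of gr-simple submodules. The projection along $U'$ is a gr-isomorphism $U''\to U$.
\end{proof}

We denote by $N(R)$ the additive subgroup generated by the homogeneous elements $a$ with $Ra=0$. It is a graded ideal, and $R\,N(R)=0$. It vanishes if $R$ is a direct sum of gr-simple rings.

\subsection{Conventions}
Rings are associative and need not have an identity. Identities and idempotents are not assumed to be homogeneous unless we say so. Left versions of definitions and results are obtained by reversing the products of both $R$ and $S$. For $F\subseteq R$, we put $RF=\sum_{x\in F}Rx$. A \emph{PI ring} is a ring satisfying a multilinear identity with integer coefficients, one of which is $1$. The letter $\Bbbk$ denotes a field.

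\section{Graded Rees matrix rings}\label{sec:rees}

\emph{In this section, $S$ is an arbitrary partial magma and all rings are $S$-graded.}

\subsection{The construction}
Consider the following data.
\begin{enumerate}[\rm(a)]
\item A subgroup $G$ of $S$, with identity $e$, and a $G$-graded division ring $D$ with support $G$. Thus $D$ is unital and the elements of $\h(D)$ are invertible.
\item Sets $I$ and $\Lambda$, each with a distinguished element $1$, and a $\Lambda\times I$ matrix $P=(p_{\lambda i})$ with entries in $\h(D)\cup\{0\}$ and $p_{11}=1$.
\item Families $\sigma=(\sigma_i)_{i\in I}$ and $\tau=(\tau_\lambda)_{\lambda\in\Lambda}$ in $S$ such that $\sigma_1=\tau_1=e$, $\sigma_ie=\sigma_i$ and $e\tau_\lambda=\tau_\lambda$.
\end{enumerate}
We impose two conditions. The first one is:
\begin{enumerate}
\item[(R1)] The element $\delta(i,g,\lambda):=(\sigma_ig)\tau_\lambda$ is defined for all $(i,g,\lambda)\in I\times G\times\Lambda$, and
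\[\delta(i,g,\lambda)\,\delta(j,h,\mu)=\delta(i,gkh,\mu)\quad\text{whenever }0\neq p_{\lambda j}\in D_k.\]
\end{enumerate}
Clearly $\delta(1,g,1)=g$ and $\delta(1,g,\lambda)=g\tau_\lambda$. Also, $\delta(i,g,1)=\delta(i,e,1)\delta(1,g,1)=\sigma_ig$.

Let $\Rees(D,P,\sigma,\tau)$ be the ring of $I\times\Lambda$ matrices over $D$ with finitely many nonzero entries, under the product $A\circ B=APB$. Write $dE_{i\lambda}$ for the matrix with $d$ in position $(i,\lambda)$ and zeros elsewhere. By (R1), this ring is $S$-graded via
\[\deg(dE_{i\lambda})=\delta(i,\deg d,\lambda),\qquad d\in\h(D).\]
We identify finitely supported columns indexed by $I$ with the matrices concentrated in column $1$, and finitely supported rows indexed by $\Lambda$ with the matrices concentrated in row $1$. This gives a meaning to homogeneous columns and rows. The second condition is:
\begin{enumerate}
\item[(R2)] $Pc\neq0$ for every nonzero homogeneous column $c$, and $rP\neq0$ for every nonzero homogeneous row $r$.
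\end{enumerate}
It implies that $P$ has no zero row or column. When (R1) and (R2) hold, we call $\Rees(D,P,\sigma,\tau)$ a \emph{graded Rees matrix ring}. If $I=\Lambda$ and $P$ is the identity matrix, we call it a \emph{graded matrix ring} and write $\M_I(D)(\sigma,\tau)$.

\begin{remark}\label{rem:assoc}
Suppose that $S$ is associative and that $P$ has no zero row or column. Then (R1) is equivalent to
\begin{equation}\label{eq:assoc}
p_{\lambda i}\in D_{\tau_\lambda\sigma_i}\quad\text{for all }\lambda\in\Lambda,\ i\in I,
\end{equation}
where $D_s=0$ for $s\notin G$. Indeed, if $0\ne p_{\lambda i}\in D_k$, then (R1) gives $\tau_\lambda\sigma_i=\delta(1,e,\lambda)\delta(i,e,1)=k$. Conversely, assume \eqref{eq:assoc}. Given $i$ and $\lambda$, choose $\mu$ and $j$ with $p_{\mu i},p_{\lambda j}\neq0$. Then $\tau_\mu(\sigma_ig\tau_\lambda)\sigma_j\in G$, so $\sigma_ig\tau_\lambda$ is defined. The equality in (R1) follows from associativity.\qed
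\end{remark}

\begin{proposition}\label{prop:rees}
Let $M=\Rees(D,P,\sigma,\tau)$ be a graded Rees matrix ring.
\begin{enumerate}[\rm(1)]
\item $M$ is gr-simple.
\item The matrices concentrated in a fixed row (resp.\ column) form a gr-simple right (resp.\ left) ideal. Hence $M$ is gr-semisimple.
\item $M$ is unital if and only if $I$ and $\Lambda$ are finite and $P$ has a two-sided inverse. In this case, the identity is $P^{-1}$, and $M\cong\M_{|I|}(D)$ as ungraded rings.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=(a_{i\lambda})\in\h(M)$ have degree $s$. We first show that $PAP\neq0$. Fix a nonzero column $\lambda$ of $A$, and choose $j$ and $k$ with $0\neq p_{\lambda j}\in D_k$. If $a_{i\lambda}$ has a nonzero component of degree $g$, then $\delta(i,g,\lambda)=s$, and so
\[\delta(i,g,1)=\delta(i,g,\lambda)\,\delta(j,k^{-1},1)=s\,\delta(j,k^{-1},1).\]
The right-hand side does not depend on $i$ or $g$. Thus this column is homogeneous, and $PA\neq0$ by (R2). Row $\mu$ of $PA$ is $E_{1\mu}\circ A$, which is homogeneous. Using (R2) again, we find $\mu$ and $m$ with $d:=(PAP)_{\mu m}\neq0$. Since
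\[E_{1\mu}\circ A\circ E_{m1}=dE_{11}\]
is homogeneous and $\delta(1,g,1)=g$, the element $d$ is homogeneous, hence invertible.

(1) For any $b\in D$ we have $bE_{i\lambda}=(bd^{-1}E_{i1})\circ(dE_{11})\circ E_{1\lambda}$. So $M\circ A\circ M=M$.

(2) The matrices concentrated in row $i$ form a graded right ideal. If $A$ is one of them, then $A\circ E_{m1}=cE_{i1}$ with $p_{\mu i}c=d$. Hence $c$ is invertible, and $A\circ M$ contains every $bE_{i\lambda}=(cE_{i1})\circ(c^{-1}bE_{1\lambda})$. Similarly, if $A$ is concentrated in column $\lambda$, then $E_{1\mu}\circ A=cE_{1\lambda}$ with $cp_{\lambda m}=d$, and $M\circ A$ is the whole of column $\lambda$.

(3) A matrix $Q\in M$ is an identity if and only if $QP$ and $PQ$ are identity matrices. As $Q$ has finitely many nonzero entries, this forces $I$ and $\Lambda$ to be finite. The isomorphism is $A\mapsto AP$.
\end{proof}

\subsection{Minimal idempotents and coordinates}
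A \emph{minimal idempotent} of $R$ is an idempotent $f\in\h(R)$ such that $fR$ is a minimal graded right ideal. For instance, $E_{11}$ is a minimal idempotent of any graded Rees matrix ring.

\begin{lemma}\label{lem:corner}
Let $f$ be a minimal idempotent of $R$ and $D=fRf$. Then $G=\supp D$ is a subgroup of $S$, and $D$ is a $G$-graded division ring.
\end{lemma}

\begin{proof}
The subring $D$ is graded and has identity $f$. If $d\in\h(D)$, then $dR=fR$, so $dd'=f$ for some $d'\in D$. Hence $cd\ne0$ for all $c\in\h(D)$. Therefore $G$ is a subsemigroup with identity $e=\deg f$. Some component of $d'$ has a degree $h$ with $(\deg d)h=e$, so $G$ is a group. Replacing $d'$ by its component of degree $(\deg d)^{-1}$, we may take $d'$ homogeneous. Then $d'$ also has a right inverse, so $d'd=f$.
\end{proof}

\begin{lemma}\label{lem:links}
Let $R$ be gr-simple and let $f$ be a minimal idempotent.
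\begin{enumerate}[\rm(1)]
\item $R=RfR$, and for each $a\in\h(R)$ there are $w\in\h(fR)$ and $v\in\h(Rf)$ with $wav=f$.
\item For each $v\in\h(Rf)$ there is $w\in\h(fR)$ with $wv=f$, and for each $w\in\h(fR)$ there is $v\in\h(Rf)$ with $wv=f$.
\item If $v\in\h(Rf)$, then $vR$ is a minimal graded right ideal.
\item If $f'$ is another minimal idempotent, there are $a\in\h(fRf')$ and $b\in\h(f'Rf)$ with $ab=f$ and $ba=f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graded ideal $RfR$ contains $f$, so it is $R$. The homogeneous $a$ with $RaR=0$ generate a graded ideal, which is proper because $R^3=R$. So $RaR\neq0$ for $a\in\h(R)$, and then $fRaRf\neq0$. Choose $w\in\h(fR)$ and $v\in\h(Rf)$ with $wav\neq0$, and multiply $w$ on the left by the inverse of $wav$ in $fRf$.

(2) By (1), there is $w\in\h(fR)$ with $wv\neq0$. Replace $w$ by $(wv)^{-1}w$. The other assertion is proved in the same way.

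(3) Take $w$ as in (2). If $x\in\h(vR)$, then $x=vwx$. So $wx\in\h(fR)$ and $xR=v(wxR)=vfR=vR$.

(4) By (1), $wf'v=f$ for suitable $w$ and $v$. Put $a=wf'$ and $b=f'v$. Then $ab=f$, and $ba$ is a nonzero homogeneous idempotent of the graded division ring $f'Rf'$. Hence $ba=f'$.
\end{proof}

\begin{proposition}\label{prop:coordinates}
Let $R$ be gr-simple, let $f$ be a minimal idempotent and put $D=fRf$. The right $D$-module $Rf$ and the left $D$-module $fR$ have homogeneous bases $(v_i)_{i\in I}$ and $(w_\lambda)_{\lambda\in\Lambda}$ with $v_1=w_1=f$. For any such bases, the data
\[p_{\lambda i}=w_\lambda v_i,\qquad\sigma_i=\deg v_i,\qquad\tau_\lambda=\deg w_\lambda\]
define a graded Rees matrix ring, and $\Rees(D,P,\sigma,\tau)\cong_{gr}R$.
\end{proposition}

\begin{proof}
Let $G=\supp D$, $e=\deg f$ and $V=Rf$. Right multiplication by an element $d\in\h(D)$ of degree $g$ is a bijection of $V$, and its inverse is right multiplication by $d^{-1}$. So $G$ acts on $\supp V$ through the product of $S$, and $V_xd=V_{xg}$. This action is free. Indeed, suppose that $xg=x$, take $0\ne v\in V_x$, and take $w\in\h(fR)$ with $wv=f$. Then $d=w(vd)$ and $f=wv$ have the same degree, so $g=e$. Choose one element $x$ in each orbit, and a basis of each such $V_x$ over the division ring $D_e$. The union of these bases is a $D$-basis of $V$, and we can arrange that it contains $f$. The argument for $fR$ is symmetric.

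Now take any bases as in the statement. By Lemma~\ref{lem:links}(2), $v_idw_\lambda\neq0$ for $d\in\h(D)$. The degree of this element is $\delta(i,\deg d,\lambda)$. The equality
\[(v_idw_\lambda)(v_jd'w_\mu)=v_i(dp_{\lambda j}d')w_\mu\]
proves (R1), and shows that $\Phi(A)=\sum_{i,\lambda}v_ia_{i\lambda}w_\lambda$ defines a degree preserving ring homomorphism $\Rees(D,P,\sigma,\tau)\to R$. It is onto because $R=RfR$.

If $c$ is a nonzero homogeneous column, then $\Phi(c)=\sum_iv_ic_i\in\h(Rf)$ and $(Pc)_\lambda=w_\lambda\Phi(c)$. Since $fR\,\Phi(c)\neq0$ by Lemma~\ref{lem:links}(2), we get $Pc\neq0$. Rows are treated similarly, so (R2) holds. Finally, $\ker\Phi$ is a proper graded ideal, so it is zero by Proposition~\ref{prop:rees}(1).
\end{proof}

\section{Structure of gr-semisimple rings}\label{sec:structure}

\emph{In this section, $S$ is an arbitrary partial magma and $R$ is an $S$-graded ring.}

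\subsection{Minimal graded right ideals}
Let $J$ be a minimal graded right ideal of $R$ with $J^2\neq0$. Put
\[T_J=\{a\in\h(J):aJ\neq0\},\qquad\Sigma_J=\{\deg a:a\in T_J\}\subseteq\supp J.\]
Both sets are nonempty.

\begin{lemma}\label{lem:fixed}
With this notation, we have:
\begin{enumerate}[\rm(1)]
\item If $a\in T_J$, then $aJ=J$ and $ab\neq0$ for all $b\in\h(J)$.
\item $\Sigma_J$ is a right simple subsemigroup of $S$. Each $s\in\Sigma_J$ defines a surjective map $\ell_s\colon\supp J\to\supp J$, $x\mapsto sx$, and $\ell_{st}=\ell_s\ell_t$.
\item If some $\ell_s$ has a fixed point, then $J=fR$ for a minimal idempotent $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graded right ideal $aJ$ is nonzero and contained in $J$, so it equals $J$. The homogeneous $b\in J$ with $ab=0$ additively generate a graded right ideal annihilated by $a$. It is not $J$, so it is zero.

(2) By (1), $T_J$ is closed under products and acts on $\h(J)$ by left multiplication. Taking degrees shows that $\Sigma_J$ is a subsemigroup acting on $\supp J$. Surjectivity follows from $aJ=J$. Let $a,b\in T_J$ have degrees $s,t$. Write $b=\sum_iac_i$ with $c_i\in\h(J)$. Discarding the terms of degree different from $t$, we may assume that $s\deg c_i=t$ for all $i$. Since $bJ\neq0$, some $c_i$ lies in $T_J$. Thus $t\in s\Sigma_J$.

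(3) Take $a\in T_J$ of degree $s$, and let $J'$ be the sum of the components $J_x$ with $sx=x$. Suppose that $b\in\h(J')$, $r\in\h(R)$ and $br\neq0$. Then $abr\neq0$ by (1), and
\[s\deg(br)=\deg(abr)=\deg(ab)\deg r=\deg b\deg r=\deg(br).\]
So $J'$ is a nonzero graded right ideal, and $J'=J$. Left multiplication by $a$ therefore preserves degrees in $J$, and by (1) it is a bijection of $J$. There is then a homogeneous $f\in J$ with $af=a$. For $b\in J$ we have $a(fb-b)=0$, so $fb=b$. Hence $f^2=f$ and $J=fR$.
\end{proof}

\begin{lemma}\label{lem:PI}
If no $\ell_s$ has a fixed point, then $R$ is not a PI ring.
\end{lemma}

\begin{proof}
As $\Sigma_J$ is right simple, there are $s_1,s_2,\ldots\in\Sigma_J$ with $s_js_{j+1}=s_j$. Then $s_is_j=s_i$ for all $i<j$. Write $\ell_j$ for $\ell_{s_j}$. For a word $w$ in the positive integers, let $\ell_w$ be the corresponding product of these maps; it is the identity if $w$ is empty.

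We claim that, for strictly decreasing $w$, the equality $\ell_w\ell_j=\ell_w$ holds if and only if $w$ is nonempty and $j$ exceeds its last letter. Sufficiency is clear. We prove necessity by induction on the length. For the empty word, it holds because $\ell_j$ is not the identity. Suppose that $w=w'm$, $j\leq m$ and $\ell_w\ell_j=\ell_w$. Then $\ell_w\ell_m=\ell_w$: this is clear if $j=m$, and otherwise $\ell_w\ell_m=\ell_w\ell_j\ell_m=\ell_w\ell_j=\ell_w$. Cancelling the surjective map $\ell_m$ on the right gives $\ell_{w'}\ell_m=\ell_{w'}$, contrary to the induction hypothesis.

By the claim, $\ell_w$ determines whether $w$ is empty and, if not, its last letter. Cancelling that letter and repeating, we see that distinct strictly decreasing words give distinct maps. Every ordering of $1,\dots,n$ other than $n,\dots,1$ reduces to a shorter strictly decreasing word by the relations $s_is_j=s_i$ for $i<j$. Choose $a_j\in T_J$ of degree $s_j$. Then the degree of the nonzero element $a_n\cdots a_1$ differs from the degrees of all other products of $a_1,\dots,a_n$ in some order. So $R$ satisfies no multilinear identity in which $x_n\cdots x_1$ has coefficient $1$.
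\end{proof}

\subsection{Gr-simple rings with a minimal graded right ideal}
Suppose that $R$ is gr-simple and that $J$ is a nonzero graded right ideal. Then $R=J+RJ$, so $0\neq R^2\subseteq J^2+RJ^2$. Hence
\begin{equation}\label{eq:RJ}
J^2\neq0\qquad\text{and}\qquad R=RJ.
\end{equation}
Conditions (3) and (4) in the next theorem make no reference to the grading.

\begin{theorem}\label{thm:simple}
Let $R$ be a gr-simple ring with a minimal graded right ideal $J$. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is gr-isomorphic to a graded Rees matrix ring.
\item $R$ has a minimal graded left ideal.
\item $R$ has a nonzero idempotent.
\item Some finite set $F\subseteq R$ containing a nonzero element satisfies $F\subseteq RF$.
\item $\Sigma_J$ has an idempotent.
\end{enumerate}
They hold whenever $R$ is a PI ring or a finitely generated ring.
\end{theorem}

\begin{proof}
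By Proposition~\ref{prop:rees}, (1) implies (2). The implications $(1)\Rightarrow(3)\Rightarrow(4)$ are clear.

$(2)\Rightarrow(4)$: Let $L$ be a minimal graded left ideal. By the left version of \eqref{eq:RJ}, there is $b\in\h(L)$ with $Rb\neq0$. Then $Rb=L$, and we take $F=\{b\}$.

$(4)\Rightarrow(5)$: Since $R=RJ$ and $F$ is finite, there is a finite set $C\subseteq J$ such that $F\subseteq RY$, where
\[Y=\{cx:c\in C,\ x\in F\}\subseteq J.\]
The set $Y$ is finite and contains a nonzero element. Multiplying $F\subseteq RY$ on the left by the elements of $C$ gives $Y\subseteq\sum_{y\in Y}Jy$. Let $X$ be the finite nonempty set of degrees of the nonzero components of the elements of $Y$. Each $x\in X$ is then the degree of a nonzero product $ab$, where $a\in\h(J)$ and $b$ is a component of an element of $Y$. As $b\in J$, we have $a\in T_J$. Thus each $x\in X$ equals $\ell_s(x')$ for some $s\in\Sigma_J$ and $x'\in X$.

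Iterating, we obtain a sequence $x_0,x_1,\ldots$ in $X$ with $x_{n-1}=\ell_{s_n}(x_n)$. There are $m<n$ with $x_m=x_n$, and this element is fixed by $\ell_{s_{m+1}\cdots s_n}$. Lemma~\ref{lem:fixed}(3) gives a minimal idempotent $f\in J$, whose degree is an idempotent of $\Sigma_J$.

$(5)\Rightarrow(1)$: An idempotent $s\in\Sigma_J$ is a fixed point of $\ell_s$. Apply Lemma~\ref{lem:fixed}(3) and Proposition~\ref{prop:coordinates}.

If $R$ is PI, then some $\ell_s$ has a fixed point by Lemma~\ref{lem:PI}, and (1) follows in the same way. If $R$ is generated by a finite set $F$, then $R=\mathbb ZF+RF$. Hence $R=R^2\subseteq RF$, and (4) holds.
\end{proof}

Together with Proposition~\ref{prop:rees}, this gives the following form of Artin's theorem.

\begin{corollary}\label{cor:unital}
A unital gr-simple ring with a minimal graded right ideal is gr-isomorphic to a graded Rees matrix ring with a finite invertible sandwich matrix. In particular, it satisfies the descending chain condition on graded right ideals and on graded left ideals.\qed
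\end{corollary}

\subsection{The Wedderburn--Artin Theorem}
Let $B$ be an $S$-graded ring and $N$ a graded right $B$-module. We denote by $B\ltimes N$ the $S$-graded ring $B\oplus N$ with product $(b,n)(b',n')=(bb',nb')$.

\begin{theorem}\label{thm:onesided}
The ring $R$ is right gr-semisimple if and only if
\[R\cong_{gr}B\ltimes N,\qquad B=\bigoplus_\alpha B_\alpha,\]
where each $B_\alpha$ is a gr-simple, right gr-semisimple ring and $N$ is a gr-semisimple right $B$-module. In this situation:
\begin{enumerate}[\rm(1)]
\item $N$ corresponds to $N(R)$, and every nonzero graded ideal of $B$ contains some $B_\alpha$. So the $B_\alpha$ correspond to the minimal graded ideals of $R/N(R)$.
\item Each $B_\alpha$ either is gr-isomorphic to a graded Rees matrix ring, or has no nonzero idempotent and no minimal graded left ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
In a ring $B\ltimes N$ of the stated form, the gr-simple right ideals of the $B_\alpha$ and the gr-simple submodules of $N$ are gr-simple right ideals. So the ring is right gr-semisimple. Since $N(B)=0$, we have $N(B\ltimes N)=N$. For the same reason, a nonzero graded ideal $U$ of $B$ satisfies $B_\alpha U\neq0$ for some $\alpha$, and then $B_\alpha=B_\alpha U\subseteq U$. This proves (1), and (2) follows from Theorem~\ref{thm:simple}.

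Now let $R$ be right gr-semisimple and put $N=N(R)$. By Lemma~\ref{lem:complement}, $R=B\oplus N$ for a graded right ideal $B$. Since $RN=0$, we have $R=B\ltimes N$, and the $R$-submodules of $B$ and of $N$ are exactly their $B$-submodules. So $B$ and $N$ are gr-semisimple right $B$-modules, and $N=NB$. If $a\in B$ is homogeneous and $Ba=0$, then $Na=NBa=0$, so $a\in B\cap N=0$. Thus $N(B)=0$.

For gr-simple right ideals $J,K$ of $B$, write $J\sim K$ if $JK\neq0$ or, equivalently, if $JK=J$. Given $K$, we have $BK\neq0$, so $J\sim K$ for some $J$. Then $J=JK^2$, whence $K^2\neq0$ and $\sim$ is reflexive. If $J\sim K$, then $0\ne J^2=JKJ$, so $K\sim J$. If $J\sim K\sim L$, then $JL=JKL=JK=J$. Hence $\sim$ is an equivalence relation.

Let $B_\alpha$ be the sum of the members of a class $\alpha$. Then $B=\sum_\alpha B_\alpha$ and $B_\alpha B_\beta=0$ for $\alpha\neq\beta$, so each $B_\alpha$ is a graded ideal. The graded ideal $B_\alpha\cap\sum_{\beta\neq\alpha}B_\beta$ has square zero. It therefore contains no gr-simple right ideal, and it is zero by Lemma~\ref{lem:complement}. So the sum is direct, and each $B_\alpha$ is a right gr-semisimple ring. A nonzero graded ideal $U$ of $B_\alpha$ is an ideal of $B$, and it contains a gr-simple right ideal $K$ of $B$. Directness forces $K\in\alpha$. Then $J=JK\subseteq U$ for all $J\in\alpha$. Hence $B_\alpha$ is gr-simple.
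\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $S$ be any partial magma and $R$ any $S$-graded ring. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is left and right gr-semisimple.
\item $R$ is right gr-semisimple, and each nonzero graded ideal contains a nonzero idempotent.
\item $R$ is right gr-semisimple, and each nonzero graded ideal contains an element $x\neq0$ with $x\in Rx$.
\item $R$ is a direct sum of gr-simple rings, each of which has a minimal graded right ideal and a nonzero idempotent.
\item There is a family of graded Rees matrix rings such that
\[R\cong_{gr}\bigoplus_\alpha\Rees(D_\alpha,P_\alpha,\sigma^\alpha,\tau^\alpha).\]
\end{enumerate}
The summands in {\rm(4)} and {\rm(5)} are the minimal graded ideals of $R$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(3)$: By the left version of Lemma~\ref{lem:complement}, a nonzero graded ideal contains a gr-simple left ideal $L$. Take $x\in\h(L)$ with $Rx\neq0$. Then $x\in L=Rx$.

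$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(4)$: Since $R\,N(R)=0$, condition (3) gives $N(R)=0$. So $R=\bigoplus_\alpha B_\alpha$ as in Theorem~\ref{thm:onesided}. Each $B_\alpha$ contains some $x\neq0$ with $x\in Rx=B_\alpha x$, and hence has a nonzero idempotent by Theorem~\ref{thm:simple}.

$(4)\Rightarrow(5)$ follows from Theorem~\ref{thm:simple}.

$(5)\Rightarrow(1),(2)$: The ring is gr-semisimple by Proposition~\ref{prop:rees}. By Theorem~\ref{thm:onesided}(1), each nonzero graded ideal contains a summand, hence a nonzero idempotent. This also proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:symmetry}
A right gr-semisimple ring $R$ satisfies the conditions of Theorem~\ref{thm:main} in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $x\in Rx$ for all $x\in\h(R)$. This includes all rings with an identity or with local units.
\item $N(R)=0$, and $R$ is finitely generated or PI.
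\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), condition (3) of Theorem~\ref{thm:main} holds. In case (2), the rings $B_\alpha$ of Theorem~\ref{thm:onesided} are homomorphic images of $R$, so the last assertion of Theorem~\ref{thm:simple} applies to them.
\end{proof}

The hypothesis $N(R)=0$ is needed even for trivial gradings, as $\Bbbk\ltimes\Bbbk$ shows. We now determine the sets of degrees over which nothing else is needed.

\begin{theorem}\label{thm:sharp}
The following conditions on a partial magma $S$ are equivalent.
\begin{enumerate}[\rm(1)]
\item Every right gr-semisimple $S$-graded ring $R$ with $N(R)=0$ is left gr-semisimple.
\item Every gr-simple $S$-graded ring with a minimal graded right ideal is gr-isomorphic to a graded Rees matrix ring.
\item Every right simple subsemigroup of $S$ has an idempotent.
\end{enumerate}
\end{theorem}

\begin{proof}
$(3)\Rightarrow(2)$ follows from Lemma~\ref{lem:fixed}(2) and Theorem~\ref{thm:simple}, and $(2)\Rightarrow(1)$ from Theorems~\ref{thm:onesided} and~\ref{thm:main}.

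$(1)\Rightarrow(3)$: Let $T$ be a right simple subsemigroup. Grade the semigroup algebra $R=\Bbbk T$ by $R_t=\Bbbk t$ for $t\in T$. Then $aR=R$ for all $a\in\h(R)$. So $R$ is gr-simple both as a ring and as a right module, $N(R)=0$, and $\Sigma_R=T$. By (1), $R$ has a minimal graded left ideal. By Theorem~\ref{thm:simple}, $T$ has an idempotent.
\end{proof}

\begin{remark}
Condition (3) holds if $S$ is finite. It also holds for left cancellative categories, in particular for groupoids: in a right simple subsemigroup we can solve $su=s$, and then $suu=su$ gives $uu=u$. By Example~\ref{ex:BL}, it fails for the monoid of injective maps of $\mathbb N$ written on the right, hence for some small categories. Note also that the graded ring $\Bbbk T$ in the proof determines $T$. So a classification of the exceptional summands in Theorem~\ref{thm:onesided}(2) would contain one of all right simple semigroups without idempotents.\qed
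\end{remark}

\subsection{On the uniqueness of the Rees matrix representation}
By Theorem~\ref{thm:main}, a gr-isomorphism between gr-semisimple rings matches their gr-simple summands. It remains to compare two graded Rees matrix rings $M=\Rees(D,P,\sigma,\tau)$ and $M'=\Rees(D',P',\sigma',\tau')$. We denote their groups and index sets by $G,I,\Lambda$ and $G',I',\Lambda'$.

\begin{theorem}\label{thm:iso}
The gr-isomorphisms $M\to M'$ are exactly the maps $A\mapsto U\varphi(A)Z$, where:
\begin{enumerate}[\rm(1)]
\item $\varphi\colon D\to D'$ is a ring isomorphism, applied entrywise, with $\varphi(D_g)=D'_{\theta(g)}$ for a group isomorphism $\theta\colon G\to G'$;
\item the columns $u_i$ of the $I'\times I$ matrix $U$ form a homogeneous basis of the right $D'$-module of finitely supported columns, and the rows $z_\lambda$ of the $\Lambda\times\Lambda'$ matrix $Z$ form a homogeneous basis of the left $D'$-module of finitely supported rows;
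\item $ZP'U=\varphi(P)$, and $\big((\deg u_i)\,\theta(g)\big)\deg z_\lambda=(\sigma_ig)\tau_\lambda$ for all $i,g,\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write products in $M'$ by juxtaposition, and let $f'=E_{11}\in M'$. Then $M'f'$ and $f'M'$ are the modules of columns and rows, and $f'M'f'$ is identified with $D'$. The map in the statement sends $dE_{i\lambda}$ to $u_i\varphi(d)z_\lambda$. It is bijective by (1) and (2). It preserves products and degrees by (3).

Conversely, let $\Psi\colon M\to M'$ be a gr-isomorphism. Then $f=\Psi(E_{11})$ is a minimal idempotent. Take $a,b$ for $f,f'$ as in Lemma~\ref{lem:links}(4), and put
\[\varphi(d)=b\,\Psi(dE_{11})\,a,\qquad u_i=\Psi(E_{i1})\,a,\qquad z_\lambda=b\,\Psi(E_{1\lambda}).\]
The map $\varphi$ is a ring isomorphism, and both $\varphi$ and $\varphi^{-1}$ send each component into a component. This gives (1). The maps $c\mapsto\Psi(c)a$ and $r\mapsto b\Psi(r)$ are $\varphi$-semilinear bijections from the columns and rows of $M$ to those of $M'$, and they preserve homogeneity. This gives (2). Finally, $z_\lambda u_i=\varphi(p_{\lambda i})$ and $u_i\varphi(d)z_\lambda=\Psi(dE_{i\lambda})$. These equalities give (3) and show that $\Psi$ has the stated form.
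\end{proof}

\section{Graded matrix rings}\label{sec:applications}

\subsection{Removing the sandwich matrix}
The results of this subsection rest on the following criterion.

\begin{lemma}\label{lem:orthogonal}
Let $R$ be a gr-simple ring with pairwise orthogonal minimal idempotents $(f_i)_{i\in I}$ such that $R=\sum_{i,j}f_iRf_j$. Fix an index $1\in I$. Then $R\cong_{gr}\M_I(f_1Rf_1)(\sigma,\tau)$, where $\tau_i\sigma_i=\deg f_1$ and $\sigma_i\tau_i=\deg f_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:links}(4), there are $v_i\in\h(f_iRf_1)$ and $w_i\in\h(f_1Rf_i)$ with $v_iw_i=f_i$ and $w_iv_i=f_1$. We take $v_1=w_1=f_1$. Put $D=f_1Rf_1$. Then $Rf_1=\bigoplus_if_iRf_1=\bigoplus_iv_iD$, so $(v_i)$ is a $D$-basis of $Rf_1$. Likewise, $(w_i)$ is a $D$-basis of $f_1R$. The matrix $(w_iv_j)$ is the identity, and Proposition~\ref{prop:coordinates} applies.
\end{proof}

Let $\Gamma$ be a small category. We identify objects with their identity morphisms and compose from right to left. As in \cite{CMS}, a $\Gamma$-graded ring $R$ is \emph{object unital} if, for each object $o$, there is $1_o\in R_o$ such that $1_{o'}a=a=a1_o$ whenever $a\in R_\gamma$ and $\gamma\colon o\to o'$. For groupoids, the next result is the Wedderburn--Artin Theorem of \cite[Subsection~5.4]{CMS}.

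\begin{corollary}\label{cor:categories}
Let $\Gamma$ be any small category. An object unital $\Gamma$-graded ring $R$ is right gr-semisimple if and only if
\[R\cong_{gr}\bigoplus_\alpha\M_{I_\alpha}(D_\alpha)(\sigma^\alpha,\tau^\alpha),\]
where $\supp D_\alpha$ is a group of automorphisms of an object $e_\alpha$, each $\tau_i^\alpha$ is an isomorphism with codomain $e_\alpha$ and inverse $\sigma_i^\alpha$, and each object is the domain of $\tau_i^\alpha$ for only finitely many pairs $(\alpha,i)$. In this case, $\supp R$ consists of isomorphisms.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}. Let $R$ be right gr-semisimple. By Corollary~\ref{cor:symmetry}(1), it is a direct sum of gr-simple rings $B_\alpha$. By Lemma~\ref{lem:complement}, each $1_oR$ is a direct sum of gr-simple right ideals $J_i$, and the sum is finite because $1_o$ generates it. Write $1_o=\sum_if_i$ with $f_i\in J_i\cap R_o$. For $x\in J_j$, the equality $x=\sum_if_ix$ gives $f_jx=x$ and $f_ix=0$ for $i\neq j$. So the $f_i$ are orthogonal minimal idempotents of degree $o$.

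Letting $o$ vary, we get an orthogonal family with $R=\sum_{i,j}f_iRf_j$, finitely many of whose members have any given degree. Since $f_iR=\bigoplus_\alpha f_iB_\alpha$ is minimal, each $f_i$ lies in one $B_\alpha$. Now apply Lemma~\ref{lem:orthogonal} to each $B_\alpha$, noting that every $\deg f_i$ is an identity morphism.
\end{proof}

Without homogeneous local identities, the sandwich matrix may be unavoidable. For associative $S$, we use Green's relations: $s\GR t$ (resp.\ $s\GL t$) if $s$ and $t$ generate the same right (resp.\ left) ideal of $S\cup\{0\}$. For idempotents, $e\GR e'$ means $ee'=e'$ and $e'e=e$, while $e\GL e''$ means $e''e=e''$ and $ee''=e$.

\begin{theorem}\label{thm:stars}
The following conditions on an associative partial magma $S$ are equivalent.
\begin{enumerate}[\rm(1)]
\item Every unital gr-semisimple $S$-graded ring is gr-isomorphic to a direct sum of graded matrix rings.
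\item There are no idempotents $e,e',e''\in S$ with $e'\neq e\neq e''$ and $e'\GR e\GL e''$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: Suppose that such idempotents exist. Take $G=\{e\}$, $D=\Bbbk$ and
\[P=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad\sigma=(e,e''),\qquad\tau=(e,e').\]
Condition \eqref{eq:assoc} holds and $P$ is invertible, so $M=\Rees(D,P,\sigma,\tau)$ is a unital graded Rees matrix ring. Since $(\sigma_i\tau_\lambda)e=\sigma_i$ and $e(\sigma_i\tau_\lambda)=\tau_\lambda$, the four elements $E_{i\lambda}$ have distinct degrees. So the nonzero homogeneous idempotents are $E_{11}$, $E_{12}$ and $E_{21}$, and no two of them are orthogonal. If (1) held, $M$ would be a graded matrix ring of size one, that is, a graded division ring. But $E_{22}\circ E_{22}=0$.

$(2)\Rightarrow(1)$: By Theorem~\ref{thm:main} and Proposition~\ref{prop:rees}(3), it is enough to consider $M=\Rees(D,P,\sigma,\tau)$ with $P$ finite and invertible. Put $Q=P^{-1}$. Form a bipartite graph whose two sets of vertices are the $\mathcal R$-classes of the $\sigma_i$ and the $\mathcal L$-classes of the $\tau_\lambda$. Join the classes of $\sigma_i$ and $\tau_\lambda$ by a single edge whenever $p_{\lambda i}\neq0$. In that case $k=\tau_\lambda\sigma_i\in G$, and $\varepsilon=\sigma_ik^{-1}\tau_\lambda$ is an idempotent with $\varepsilon\sigma_i=\sigma_i$ and $\tau_\lambda\varepsilon=\tau_\lambda$. So $\varepsilon$ belongs to both classes. By (2), every edge has an endpoint that lies on no other edge. Hence each connected component is a star, and we fix a centre for it. The components give partitions $I=\bigsqcup_mI_m$ and $\Lambda=\bigsqcup_m\Lambda_m$ for which $P$ and $Q$ are block diagonal.

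Suppose that the centre of component $m$ is an $\mathcal R$-class. We claim that column $\lambda$ of $Q$ is homogeneous for every $\lambda\in\Lambda_m$. Write it as the sum $\sum_xc_x$ of its nonzero homogeneous components. Each degree $x$ has the form $\sigma_ig$ with $i\in I_m$. So these degrees are $\mathcal R$-related and satisfy $xe=x$. By \eqref{eq:assoc}, $(Pc_x)_\mu\in D_{\tau_\mu x}$. Suppose that $\tau_\mu x=\tau_\mu x'=g\in G$ with $x\ne x'$. Writing $x'=xt$, we get $gt=g$, so $et=e$ and $x'=xet=x$, a contradiction. Thus, for fixed $\mu$, the nonzero elements $(Pc_x)_\mu$ have distinct degrees. Since $\sum_xPc_x$ has entry $1$ at $\lambda$ and zeros elsewhere, $Pc_x=0$ for all $x$ but one. As $P$ is invertible, the claim follows.

For such a component and each $\lambda\in\Lambda_m$, pair column $\lambda$ of $Q$ with the row $E_{1\lambda}$. If the centre is an $\mathcal L$-class, then row $i$ of $Q$ is homogeneous for each $i\in I_m$, by symmetry, and we pair the column $E_{i1}$ with it. Altogether, we obtain pairs $(v_n,w_n)$ consisting of a homogeneous column and a homogeneous row, such that
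\[w_n\circ v_n=E_{11},\qquad w_n\circ v_{n'}=0\ \ (n\neq n'),\qquad\sum_nv_n\circ w_n=Q.\]
The elements $f_n=v_n\circ w_n$ are orthogonal homogeneous idempotents whose sum is the identity. They are minimal by Lemma~\ref{lem:links}(3), because $f_n\circ M=v_n\circ M$. Lemma~\ref{lem:orthogonal} completes the proof.
\end{proof}

\subsection{Gradings on full matrix algebras}
Following \cite{Zus}, a grading on $R$ is a \emph{semigroup grading} if $\supp R$ can be mapped injectively into a semigroup in which $\deg(ab)=\deg a\deg b$ holds for all $a,b\in\h(R)$ with $ab\ne0$.

\begin{corollary}\label{cor:artinian}
With any grading, a simple artinian ring is gr-isomorphic to a graded Rees matrix ring with a finite invertible sandwich matrix. In particular, the grading can be refined to a semigroup grading.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:unital}. Put $k_{\lambda j}=\deg p_{\lambda j}$ if $p_{\lambda j}\neq0$, and $k_{\lambda j}=e$ otherwise. The subgroups $D_gE_{i\lambda}$ form a grading by the semigroup $I\times G\times\Lambda$ with product $(i,g,\lambda)(j,h,\mu)=(i,gk_{\lambda j}h,\mu)$.
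\end{proof}

Zusmanovich \cite[Question~3]{Zus} asked whether every grading on a full matrix algebra is itself a semigroup grading. Here the components are understood to be subspaces.

\begin{theorem}\label{thm:Zus}
Every grading on the $\Bbbk$-algebra $\M_n(\Bbbk)$ is a semigroup grading if and only if $n\leq2$.
\end{theorem}

\begin{proof}
Let $n\geq3$. Take as components
\[R_s=\Bbbk E_{11}+\Bbbk E_{33},\qquad R_a=\Bbbk E_{12}+\Bbbk E_{23},\]
and the lines spanned by the remaining matrix units. We have $R_sR_s=R_s$, $R_sR_a=\Bbbk E_{12}$, $R_aR_s=\Bbbk E_{23}$ and $R_aR_a=\Bbbk E_{13}$. Every other product of two components is zero or is spanned by one matrix unit. So this is a grading. Put $b=\deg E_{21}$ and $t=\deg E_{22}$. The products $E_{12}E_{21}$, $E_{21}E_{12}$, $E_{22}E_{23}$ and $E_{23}E_{33}$ give $ab=s$, $ba=t$, $ta=a$ and $as=a$. In a semigroup, these relations imply
\[s=ab=tab=ts=bas=ba=t.\]
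As $s\neq t$, this is not a semigroup grading.

The case $n=1$ is trivial. Let $R=\M_2(\Bbbk)$ be graded. It has a minimal idempotent $f$ by Corollary~\ref{cor:artinian}. If $f=1$, the support is a group by Lemma~\ref{lem:corner}. Otherwise $fRf=\Bbbk f$, and Proposition~\ref{prop:coordinates} gives $R\cong_{gr}\Rees(\Bbbk,P,\sigma,\tau)$ with $G=\{e\}$ and $P$ invertible of size $2\times2$. Put $\delta_{i\lambda}=\delta(i,e,\lambda)$.

If the four degrees $\delta_{i\lambda}$ are distinct, the grading is the semigroup grading of Corollary~\ref{cor:artinian}. Suppose that $\delta_{i1}=\delta_{i2}$ for some $i$. Choose $\mu$ with $p_{\mu i}\neq0$. Multiplying on the left by $\delta_{j\mu}$ gives $\delta_{j1}=\delta_{j2}$ for both values of $j$. So we have a semigroup grading for the product $xy=x$ on the support. Symmetrically, if $\delta_{1\lambda}=\delta_{2\lambda}$ for some $\lambda$, we use the product $xy=y$.

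In the remaining case, degrees in the same row or column are distinct, and $\delta_{1\lambda}=\delta_{2\mu}$ for some $\lambda\neq\mu$. If a row $\nu$ of $P$ had two nonzero entries, left multiplication by $\delta_{1\nu}$ would give $\delta_{1\lambda}=\delta_{1\mu}$, which is excluded. Since $P$ is invertible and $p_{11}=1$, it follows that $P$ is diagonal. If $\delta_{12}=\delta_{21}$, then $\delta_{11}=\delta_{12}\delta_{21}=\delta_{21}\delta_{12}=\delta_{22}$. So $\delta_{11}=\delta_{22}$ in any event. Therefore the components are those of the grading by $\mathbb Z$ or by $\mathbb Z/2\mathbb Z$ in which $E_{i\lambda}$ has degree $\lambda-i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P.~N. \'Anh and L.~M\'arki, \emph{Rees matrix rings}, J. Algebra \textbf{81} (1983), 340--369.

\bibitem{AdR} C.~Antony and \'A.~del R\'io, \emph{Groupoid graded rings and their categories of graded modules}, arXiv:2512.07722.

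\bibitem{BBK} Y.~Bahturin, M.~Bre\v{s}ar and M.~Kochetov, \emph{Group gradings on finitary simple Lie algebras}, arXiv:1106.2638.

\bibitem{Cli} A.~H. Clifford, \emph{Semigroups containing minimal ideals}, Amer. J. Math. \textbf{70} (1948), 521--526.

\bibitem{CP} A.~H. Clifford and G.~B. Preston, \emph{The algebraic theory of semigroups}, Vols.~I and~II, Mathematical Surveys~7, Amer. Math. Soc., Providence, 1961 and 1967.

\bibitem{CMS} Z.~Cristiano, W.~Marques de Souza and J.~S\'anchez, \emph{Groupoid graded semisimple rings}, arXiv:2408.03141.

\bibitem{CMS2} Z.~Cristiano, W.~Marques de Souza and J.~S\'anchez, \emph{Graded chain conditions and graded Jacobson radical of groupoid graded modules}, arXiv:2508.03667.

\bibitem{Gor} A.~S. Gordienko, \emph{Semigroup graded algebras and codimension growth of graded polynomial identities}, arXiv:1409.0151.

\bibitem{GJJ} A.~Gordienko, G.~Janssens and E.~Jespers, \emph{Semigroup graded algebras and graded PI-exponent}, arXiv:1511.01860.

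\bibitem{Hal} E.~Halberstadt, \emph{Th\'eorie artinienne homog\`ene des anneaux gradu\'es \`a grades non commutatifs r\'eguliers}, thesis, Paris, 1971.

\bibitem{Munn} W.~D. Munn, \emph{On semigroup algebras}, Proc. Cambridge Philos. Soc. \textbf{51} (1955), 1--15.

\bibitem{NVO} C.~N\u{a}st\u{a}sescu and F.~Van Oystaeyen, \emph{Methods of graded rings}, Lecture Notes in Mathematics~1836, Springer, Berlin, 2004.

\bibitem{Zus} P.~Zusmanovich, \emph{Non-semigroup gradings of associative algebras}, arXiv:1609.03924.

\end{thebibliography}

\end{document}
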